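\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=magenta]{hyperref}
\setenumerate{label=\rm(\alph*),itemsep=1pt}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LP}{\mathcal{P}}
\newcommand{\LQ}{\mathcal{Q}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\restr}{\upharpoonright}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Equivalence of generics detects random forcing}
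\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two generic filters over a countable transitive model of set theory are called equivalent when they generate the same extension. We prove that, for an arbitrary partial order, this countable Borel equivalence relation has a nonatomic $E_0$-ergodic measure if and only if the partial order ends in random forcing, that is, one of its generic extensions is obtained from an intermediate model by adding a random real. We also classify these measures: each comes from a measure algebra over a uniquely determined intermediate model. It follows that equivalence of generics is never Borel bireducible with the universal treeable relation, or with the free part of the Bernoulli shift of any nonamenable group.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable transitive model of $\ZFC$ and let $\P\in M$ be a partial order. Different $M$-generic filters on $\P$ can generate the same model. Smythe \cite{Smythe} proposed to study this ambiguity through the \emph{equivalence of generics}
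\[
	G\equiv^\P_M H\quad\text{if and only if}\quad M[G]=M[H],
\]
a countable Borel equivalence relation on the Polish space $\Gen^\P_M$ of $M$-generic filters. We ask what the Borel complexity of $\equiv^\P_M$ reveals about $\P$.

We recall some terminology; see \cite{JKL} for background. A \emph{Borel homomorphism} from an equivalence relation $E$ to another, $F$, is a Borel map sending $E$-related points to $F$-related points. If it also sends unrelated points to unrelated points, it is a \emph{Borel reduction}, and we write $E\leq_B F$ when one exists. A countable Borel equivalence relation is \emph{hyperfinite} if it reduces to $E_0$, the relation of eventual equality on $2^\omega$. It is \emph{essentially free} if it reduces to the orbit relation of a free Borel action of a countable group.

Let $\mu$ be a Borel probability measure on the domain of $E$. A homomorphism is \emph{$\mu$-trivial} if it sends a conull set into a single class, and $\mu$ is \emph{$E_0$-ergodic} if all Borel homomorphisms from $E$ to $E_0$ are $\mu$-trivial. We call $\mu$ \emph{strongly ergodic} for $E$ if it is $E_0$-ergodic and nonatomic. Neither invariance nor quasi-invariance is required. A countable Borel equivalence relation with such a measure is not hyperfinite. The basic example is the product measure for $F(\Delta,2)$, the orbit relation on the free part of the Bernoulli shift of a countable nonamenable group $\Delta$. Ergodic measure-preserving actions of Kazhdan groups on nonatomic spaces give further examples.

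The forcing notions examined in the literature fall into two groups. Equivalence of generics is hyperfinite for Prikry forcing \cite{CS}, for Sacks, Miller and Laver forcing and all forcings adding no reals \cite{DeBondt}, for Cohen forcing \cite{SmytheCohen}, and for Mathias forcing \cite{Mathias}. On the other side stands random forcing $\B$. Smythe \cite{Smythe} found Bernoulli shifts inside $\equiv^\B_M$ and deduced that it is neither amenable nor treeable. Chen \cite{Chen} proved that it is not essentially free, and observed that this persists for every iteration $\Q*\dot\B$. These lower bounds all come from strongly ergodic measures.

We prove that random forcing is the only source of such measures. Say that $\P$ \emph{ends in random forcing} if some $\P$-generic extension of $M$ has the form $W[r]$, where $W\supseteq M$ is a transitive model of $\ZFC$ and $r$ is random over $W$. Our main result is that, for every $M$ and every $\P\in M$,
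\[
	\equiv^\P_M\text{ has a strongly ergodic measure}\iff\P\text{ ends in random forcing}.
\]
The implication from right to left is essentially contained in \cite{Smythe} and \cite{Chen}. The converse is new. It recovers a factorization of the forcing from the Borel bireducibility type of its equivalence relation. The closest precedent we know is the characterization, by Calderoni and Sinapova \cite{CS}, of the forcings for which $\equiv^\P_M$ is smooth. We do not claim that $\equiv^\P_M$ is hyperfinite when $\P$ fails to end in random forcing, and our results do not address the union problem that motivated \cite{Smythe}.

The difficulty is that the measure $\mu$ lives outside $M$, as does its Radon--Nikodym cocycle. We nevertheless have to reconstruct $\mu$ inside $M[G]$ from one typical filter $G$. Averaging along a finite random walk estimates the measure of any given condition, with a small probability of error. But there are infinitely many conditions, and each estimate fails on a different set of filters. We correct the estimates by a threshold rule, which confines all the errors to a single small set. Such rules are familiar from fault-tolerant networks \cite{DPPU} and expander codes \cite{SS}, and we borrow the idea from there. The other ingredients are classical, and are due to Jones and Schmidt \cite{JS}, Yosida and Hewitt \cite{YH}, and Maharam \cite{Maharam}.

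Section \ref{sec:general} collects facts about intermediate models and describes the measures on $\Gen^\P_M$ that arise from measure algebras. In Section \ref{sec:measures} we show that these account for all strongly ergodic measures (Theorem \ref{thm:classification}).

Section \ref{sec:grounds} contains the characterization above (Theorem \ref{thm:main}) and its consequences. Many standard equivalence relations are not bireducible with any equivalence of generics (Corollary \ref{cor:gap}), and the order of the steps in an iteration matters (Theorem \ref{thm:cohen}). Section \ref{sec:questions} lists some questions.

\section{General results}\label{sec:general}

Fix $M$ and $\P$, and let $\A$ be the Boolean completion of $\P$ in $M$. Passing from $\P$ to $\A$ changes neither the generic extensions nor, up to Borel isomorphism, the equivalence relation \cite[Lemma 2.7]{Smythe}. We therefore work with
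\[
	X=\Gen^\A_M\quad\text{and}\quad E={\equiv^\A_M}.
\]
Let $\Gamma$ be the automorphism group of $\A$ as computed in $M$. It is countable in $\V$. By a theorem of Vop\v{e}nka and H\'ajek, $E$ is the orbit relation of its natural action on $X$; see \cite[Theorem 2.16]{Smythe}.

\subsection{Intermediate models}

For $a\in\A$, put $N_a=\{G\in X:a\in G\}$. This set is nonempty unless $a=0$. By genericity, $N_{\neg a}=X\setminus N_a$, and $N_{\bigvee T}=\bigcup_{a\in T}N_a$ whenever $T\subseteq\A$ lies in $M$. The sets $N_a$ form a countable algebra generating the Borel sets, so they approximate every Borel set with respect to any finite Borel measure $\mu$. We abbreviate $\mu(N_a)$ to $\mu(a)$. The same notation is used for complete Boolean algebras in other countable models.

The following facts are standard; see \cite{Grigorieff}, or Chapters 15 and 16 of \cite{Jech}.

\begin{lemma}\label{lem:quotient}
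	Let $\A_0$ be the complete subalgebra of $\A$ generated in $M$ by a set $T\in M$.
	\begin{enumerate}
		\item Filters in $X$ that agree on $T$ agree on $\A_0$.
		\item Let $G_0$ be the intersection of $\A_0$ with a filter in $X$. Put $W=M[G_0]$, and let $I$ be the ideal of elements of $\A$ disjoint from some member of $G_0$. Then $\A/I$ is complete in $W$, the map $G\mapsto G/I$ is a homeomorphism from $\{G\in X:G_0\subseteq G\}$ onto $\Gen^{\A/I}_W$, and $W[G/I]=M[G]$.
	\end{enumerate}
	Moreover, for $G\in X$, every transitive model of $\ZFC$ between $M$ and $M[G]$ equals $M[G\cap\A_0]$ for some complete subalgebra $\A_0\in M$.\qed
\end{lemma}

In particular, $\P$ ends in random forcing exactly when it has a generic extension in common with some iteration $\Q*\dot\B$ in $M$.

\subsection{Random measures}

A \emph{normal measure} on a complete Boolean algebra is a function $m$ into $[0,1]$ such that $m(a)=\sum_{p\in\LP}m(p)$ for every partition $\LP$ of an element $a$.

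\begin{lemma}\label{lem:extend}
	Suppose that, in a countable transitive model $W$, $m$ is a normal measure on a complete Boolean algebra $\A'$. Then there is a unique Borel measure $\hat m$ on $\Gen^{\A'}_W$ with $\hat m(N_a)=m(a)$ for all $a\in\A'$.
\end{lemma}

\begin{proof}
	In $\V$, the finitely additive function $m$ extends to a Borel measure on the Stone space of the countable algebra $\A'$. By normality, almost every ultrafilter meets any given partition of unity in $W$. There are only countably many of these, so almost every ultrafilter is generic. Uniqueness holds because the sets $N_a$ form a generating algebra.
\end{proof}

For an infinite cardinal $\kappa$, let $\B_\kappa$ be the measure algebra of $2^\kappa$, with its usual measure $m_\kappa$. When these are computed in a countable model $W$, the generic filters correspond to the points of $2^\kappa$ that are random over $W$, and $\hat m_\kappa$ corresponds to the product measure.

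\begin{defn}\label{defn:random}
	Let $W$ be a generic extension of $M$ and $\kappa$ an infinite cardinal of $W$. Suppose that $\iota:\Gen^{\B_\kappa}_W\to X$ is a Borel map with $M[\iota(H)]=W[H]$ for all $H$. The image of $\hat m_\kappa$ under $\iota$ is called a \emph{random measure over $W$}.
\end{defn}

We will use the following combination of results of Jones and Schmidt \cite{JS} and Kechris and Tsankov \cite{KT}.

\begin{thm}\label{thm:shift}
	If a countable nonamenable group acts freely on a nonempty countable set $J$, then the product measure on $2^J$ is strongly ergodic for the orbit relation of the induced shift action.
\end{thm}

\begin{lemma}\label{lem:random}
	Every random measure over $W$ is strongly ergodic for $E$. With respect to such a measure, a set belongs to $M[G]$ for almost every $G$ if and only if it belongs to $W$.
\end{lemma}

\begin{proof}
	Let $\kappa$ and $\iota$ be as in Definition \ref{defn:random}. In $W$, choose a free action of the free group $F_2$ on $\kappa$. The induced shifts of $2^\kappa$ preserve randomness over $W$ and do not change the generic extension. By Theorem \ref{thm:shift}, $\hat m_\kappa$ is strongly ergodic for $\equiv^{\B_\kappa}_W$. The map $\iota$ is a reduction of this relation to $E$, and so is countable-to-one. Hence the image measure is $E_0$-ergodic and nonatomic.

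	Members of $W$ belong to every $W[H]$. Conversely, suppose that $u\in W[H]$ for almost every $H$. The same is true of each element of $u$, so by $\in$-induction we may assume that $u\subseteq W$. Then $u\subseteq R$ for some rank initial segment $R\in W$. As $W$ is countable, there is a name $\tau\in W$ such that the closed set
	\[
		T=\{H:\tau^H\cap R=u\}
	\]
	has positive measure. Choose $c\in\B_\kappa$ with $\hat m_\kappa(T\cap N_c)>\frac12m_\kappa(c)$. Then
	\[
		u=\{v\in R:m_\kappa(c\wedge\llbracket\check v\in\tau\rrbracket)>\tfrac12m_\kappa(c)\},
	\]
	which belongs to $W$.
\end{proof}

\section{Strongly ergodic measures}\label{sec:measures}

Whether a measure is strongly ergodic for $E$ depends only on which $E$-invariant Borel sets are null. Indeed, it is nonatomic exactly when every class is null, and the preimage of an $E_0$-class under a homomorphism is invariant. The following is thus a complete list of the strongly ergodic measures.

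\begin{thm}\label{thm:classification}
	A Borel probability measure $\mu$ on $X$ is strongly ergodic for $E$ if and only if it has the same invariant null sets as a random measure over some generic extension $W$ of $M$. In this case,
	\[
		W=\{u:u\in M[G]\text{ for $\mu$-almost every }G\}.
	\]
\end{thm}

The proof uses Maharam's structure theorem in the following form.

\begin{thm}[Maharam \cite{Maharam}]\label{thm:maharam}
	Let $m$ be a normal measure on a complete Boolean algebra. There are countably many pairwise disjoint elements $b_i$ of positive measure, with $\sum_im(b_i)=m(1)$, such that for each $i$ one of the following holds: $b_i$ is an atom, or the algebra below $b_i$, with the normalized measure, is isomorphic to $(\B_\kappa,m_\kappa)$ for some infinite $\kappa$.
\end{thm}

For the rest of this section, fix a strongly ergodic $\mu$, and put
\[
	\eta=\frac1{100}.
\]
Choose weights $w_\gamma=w_{\gamma^{-1}}>0$, for $\gamma\in\Gamma$, with sum $1/2$. Write $\gamma\mu$ for the image of $\mu$ under $\gamma$. Replacing $\mu$ by $2\sum_\gamma w_\gamma\,\gamma\mu$ does not change the invariant null sets, so we may assume that $\mu$ is quasi-invariant under $\Gamma$.

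\subsection{A mixing operator}

The first lemma is a version for functions of the criterion of Jones and Schmidt \cite{JS}. We include its short proof.

\begin{lemma}\label{lem:JS}
	Let $g_n:X\to[0,1]$ be Borel functions with $\|g_n\circ\gamma-g_n\|_1\to0$ for every $\gamma\in\Gamma$. Then $\|g_n-\int g_n\,d\mu\|_1\to0$.
\end{lemma}

\begin{proof}
	It suffices to show that every subsequence has a further subsequence satisfying the conclusion. So assume that $\sum_n\|g_n\circ\gamma-g_n\|_1<\infty$ for every $\gamma$. Put $A^s_n=\{G:g_n(G)>s\}$. Then
	\[
		\int_0^1\mu(A^s_n\mathbin{\triangle}\gamma^{-1}A^s_n)\,ds=\|g_n\circ\gamma-g_n\|_1.
	\]
	By the Borel--Cantelli lemma, for almost every $s$ the map $G\mapsto(1_{A^s_n}(G))_n$ is a homomorphism to $E_0$ on an invariant conull Borel set. Redefining it to be constant off that set, we see that it sends almost every $G$ into the class of a single $z\in2^\omega$. Hence $\mu(A^s_n)-z(n)\to0$. By dominated convergence,
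	\begin{align*}
		\Big\|g_n-\int g_n\,d\mu\Big\|_1&\leq\iint|g_n(G)-g_n(H)|\,d\mu(G)\,d\mu(H)\\
		&=2\int_0^1\mu(A^s_n)(1-\mu(A^s_n))\,ds\longrightarrow0.\qedhere
	\end{align*}
\end{proof}

\begin{defn}\label{defn:operator}
	A \emph{finite Markov operator} is given by a partition of unity $c_1,\ldots,c_l$ in $\A$, automorphisms $\gamma_1,\ldots,\gamma_k\in\Gamma$, and rationals $p_{ij}\geq0$ with $\sum_ip_{ij}=1$ for each $j$. It acts on functions $f:X\to\R$ by
	\[
		Pf(G)=\sum_{i=1}^kp_{ij}f(\gamma_iG)\quad\text{for }G\in N_{c_j}.
	\]
\end{defn}

The data defining such an operator are finite, and hence belong to $M$.

\begin{lemma}\label{lem:mixing}
	There is a finite Markov operator $P$ such that, for every Borel set $A\subseteq X$,
	\begin{equation}\label{eq:mixing}
		\int|P1_A-\mu(A)|\,d\mu\leq\eta.
	\end{equation}
\end{lemma}

\begin{proof}
	Let $\mu_\gamma=\mu\wedge\gamma^{-1}\mu$ be the infimum of these two measures. It is equivalent to $\mu$, and $\gamma$ carries it to $\mu_{\gamma^{-1}}$. Let $\rho_\gamma:X\to[0,1]$ be a Borel version of $d\mu_\gamma/d\mu$, and consider the Metropolis operator
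	\[
		Qf=f+\sum_{\gamma\in\Gamma}w_\gamma\,\rho_\gamma\cdot(f\circ\gamma-f).
	\]
	Pairing the terms for $\gamma$ and $\gamma^{-1}$ gives, for bounded Borel $f$ and $g$,
	\begin{equation}\label{eq:form}
		\langle f-Qf,g\rangle=\frac12\sum_{\gamma\in\Gamma}w_\gamma\int(f\circ\gamma-f)(g\circ\gamma-g)\,d\mu_\gamma,
	\end{equation}
	where the inner product is that of $L^2(\mu)$. This form is symmetric, and for $f=g$ it lies between $0$ and $\|f\|_2^2$. Thus $Q$ defines a self-adjoint operator with spectrum in $[0,1]$. It preserves integrals, and it preserves the class of functions with values in $[0,1]$.

	We claim that for some $t$ we have $\|Q^t1_A-\mu(A)\|_1\leq\eta/2$ for all Borel $A$. Otherwise, choose a counterexample $A_t$ for each $t$, and put $g_t=Q^t1_{A_t}$. By the spectral theorem,
	\[
		\langle g_t-Qg_t,g_t\rangle\leq\max_{0\leq u\leq1}(1-u)u^{2t}\leq\frac1{2t+1}.
	\]
	By \eqref{eq:form}, $g_t\circ\gamma-g_t\to0$ in $L^2(\mu_\gamma)$ for each $\gamma$. These functions are uniformly bounded and $\mu\ll\mu_\gamma$, so they also tend to $0$ in $L^1(\mu)$. Since $\int g_t\,d\mu=\mu(A_t)$, this contradicts Lemma \ref{lem:JS}.

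	Fix $t$ as in the claim. We can write $Q^tf(G)=\sum_\gamma q_G(\gamma)f(\gamma G)$, where $G\mapsto q_G$ is a Borel map into the probability vectors in $\ell^1(\Gamma)$. The finitely supported rational probability vectors are dense among these, and Borel sets are approximated by sets $N_c$. So there is a map $G\mapsto p_G$ into such vectors, constant on each piece of a finite partition $N_{c_1},\ldots,N_{c_l}$, with $\int\|q_G-p_G\|_1\,d\mu(G)\leq\eta/2$. The operator $Pf(G)=\sum_\gamma p_G(\gamma)f(\gamma G)$ satisfies \eqref{eq:mixing}.
\end{proof}

\subsection{Recovering the measure}

Fix $P$ as in Lemma \ref{lem:mixing}. Call a set $A\subseteq X$ \emph{$P$-closed} if it contains every $G$ with $P1_A(G)>1/3$. Call $A$ \emph{$P$-open} if its complement is $P$-closed, that is, if $P1_A\geq2/3$ on $A$. Unions of $P$-open sets are $P$-open. Define an increasing sequence by
\[
	A_0=A,\qquad A_{n+1}=A\cup\{G:P1_{A_n}(G)>1/3\},
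\]
and let $\bar A=\bigcup_nA_n$. Since $P$ involves only finitely many points at a time, $\bar A$ is $P$-closed. It is the least $P$-closed set containing $A$. We write $A^\circ=X\setminus\bar{X\setminus A}$ for the largest $P$-open subset of $A$. If $A$ is Borel, so are $\bar A$ and $A^\circ$.

\begin{lemma}\label{lem:expansion}
	Let $A\subseteq X$ be Borel.
	\begin{enumerate}
		\item If $A$ is $P$-open and $\mu(A)\leq1/2$, then $\mu(A)\leq6\eta$.
		\item If $\mu(A)\leq1/10$, then $\mu(\bar A)\leq\mu(A)+6\eta$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) On $A$ we have $P1_A-\mu(A)\geq1/6$. Now apply \eqref{eq:mixing}.

	(b) We show by induction that $\mu(A_n)\leq\mu(A)+6\eta$. If this holds for $n$, then $\mu(A_n)\leq0.16<1/6$. So $P1_{A_n}-\mu(A_n)>1/6$ wherever $P1_{A_n}>1/3$. By \eqref{eq:mixing}, this happens on a set of measure at most $6\eta$, which gives the bound for $n+1$.
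\end{proof}

On the sets $N_a$, these operations can be carried out inside $M$. The function $P1_{N_a}$ is constant on each atom of the finite algebra generated by the elements $c_j$ and $\gamma_i^{-1}(a)$. Hence, for rational $r$, there is an element $[a]_r\in\A$ with
\[
	N_{[a]_r}=\{G:P1_{N_a}(G)>r\},
\]
and the map $(a,r)\mapsto[a]_r$ belongs to $M$. In $M$, define $a_0=a$ and $a_{n+1}=a\vee[a_n]_{1/3}$, and then $\bar a=\bigvee_na_n$ and $a^\circ=\neg\,\bar{\neg a}$. By genericity,
\[
	N_{\bar a}=\bar{N_a}\quad\text{and}\quad N_{a^\circ}=(N_a)^\circ.
\]
Call $a$ \emph{$P$-open} if $N_a$ is. This holds exactly when $a=a^\circ$, so the set of $P$-open elements belongs to $M$. Let
\[
	\LS=\{a\in\A:a\text{ is $P$-open and }\mu(a)\leq1/2\}.
\]

Although $\LS$ is defined using $\mu$, most generic filters determine it without error. This is the central step.

\begin{lemma}\label{lem:decode}
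	There is a Borel set $B\subseteq X$ with $\mu(B)\geq1-12\eta$ such that, for every $G\in B$ and every $P$-open $a\in\A$,
	\[
		a\in\LS\quad\text{if and only if}\quad\bar a\notin G.
	\]
\end{lemma}

\begin{proof}
	By Lemma \ref{lem:expansion}(a), each member of $\LS$ has measure at most $6\eta$. The join of two members is therefore $P$-open of measure at most $12\eta<1/2$, and so lies in $\LS$. Thus
	\[
		U=\bigcup_{a\in\LS}N_a
	\]
	is a countable directed union of sets of measure at most $6\eta$, and $\mu(U)\leq6\eta$. By Lemma \ref{lem:expansion}(b), $\mu(\bar U)\leq12\eta$. Put $B=X\setminus\bar U$.

	Let $G\in B$ and let $a$ be $P$-open. If $a\in\LS$, then $N_{\bar a}\subseteq\bar U$, so $\bar a\notin G$. If $a\notin\LS$, then $\mu(\bar a)\geq\mu(a)>1/2$. In this case $\neg\bar a$ is $P$-open of measure less than $1/2$, so it belongs to $\LS$. Hence $N_{\neg\bar a}\subseteq U$, and $\bar a\in G$.
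\end{proof}

Let $\A_0$ be the complete subalgebra of $\A$ generated in $M$ by the elements $\bar a$, for $P$-open $a$. By Lemma \ref{lem:decode}, all filters in $B$ agree on these generators. By Lemma \ref{lem:quotient}(a), they have a common intersection $G_0$ with $\A_0$. Put
\[
	W=M[G_0].
\]
Lemma \ref{lem:decode} also shows that $\LS\in W$.

\begin{lemma}\label{lem:estimate}
	There is a function $e:\A\to\R$ in $W$ such that $|e(a)-\mu(a)|\leq10\eta$ for all $a\in\A$.
\end{lemma}

\begin{proof}
	In $W$, let $e(a)$ be the infimum of the rationals $r$ with $([a]_r)^\circ\in\LS$.

	If $r\geq\mu(a)+10\eta$, then $\mu([a]_r)\leq1/10$ by \eqref{eq:mixing}, so $([a]_r)^\circ\in\LS$. If $r\leq\mu(a)-10\eta$, then $\mu(\neg[a]_r)\leq1/10$ by \eqref{eq:mixing}. Lemma \ref{lem:expansion}(b) then gives $\mu(([a]_r)^\circ)\geq0.84$, so $([a]_r)^\circ\notin\LS$. The two statements together give the required bound.
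\end{proof}

\subsection{The measure algebra}

Let $I$ be the ideal associated with $G_0$ in Lemma \ref{lem:quotient}(b), and put $\A'=\A/I$. Let $\nu$ be $\mu$ conditioned on $B$, so that $|\nu(a)-\mu(a)|\leq12\eta$ for all $a\in\A$. Every filter in $B$ contains $G_0$. Using the map $G\mapsto G/I$, we may therefore regard $\nu$ as a measure on $\Gen^{\A'}_W$ as well.

\begin{lemma}\label{lem:normal}
	In $W$ there is a normal measure $m$ on $\A'$ such that $m(a)\geq\nu(a)-90\eta$ for all $a\in\A'$.
\end{lemma}

\begin{proof}
	We first find in $W$ a finitely additive probability measure $\pi$ on $\A$ that vanishes on $I$ and satisfies $|\pi(a)-e(a)|\leq23\eta$ for all $a$. On any finite subalgebra, $\nu$ meets these requirements with $22\eta$ in place of $23\eta$. Perturbing its nonzero values on the atoms of that subalgebra gives a solution with rational values, and this solution belongs to $W$. The compactness of $[0,1]^\A$, applied in $W$, now gives $\pi$. We regard $\pi$ as a function on $\A'$, where
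	\[
		|\pi(a)-\nu(a)|\leq45\eta.
	\]

	We take $m$ to be the completely additive part of $\pi$, as in \cite{YH}. That is, working in $W$, we define
	\[
		m(a)=\inf\Big\{\sum_{p\in\LP}\pi(p):\LP\text{ is a partition of }a\Big\}.
	\]
	To check normality, let $\LQ$ be a partition of $a$. For any partition $\LP$ of $a$,
	\[
		\sum_{p\in\LP}\pi(p)\geq\sum_{q\in\LQ}\sum_{p\in\LP}\pi(p\wedge q)\geq\sum_{q\in\LQ}m(q),
	\]
	so $m(a)\geq\sum_qm(q)$. For the reverse inequality, combine nearly optimal partitions of the elements $q\in\LQ$. The total error can be made arbitrarily small, since only countably many $q$ have $\pi(q)>0$.

	Now let $\LP\in W$ be a partition of unity in $\A'$. It is countable in $\V$, and every $W$-generic filter meets it. So finite joins of members of $\LP$ have $\nu$-measure arbitrarily close to $1$, and hence $\sum_{p\in\LP}\pi(p)\geq1-45\eta$. This shows that $m(1)\geq1-45\eta$. Finally, $\pi-m$ is nonnegative and finitely additive, so
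	\[
		m(a)\geq\pi(a)-(1-m(1))\geq\nu(a)-90\eta.\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
	The implication from right to left and the description of $W$ both follow from Lemma \ref{lem:random}. For the other implication, let $\mu$ be strongly ergodic, and keep the notation above.

	Let $\hat m$ be the Borel measure on $\Gen^{\A'}_W$ given by Lemmas \ref{lem:normal} and \ref{lem:extend}. Approximating with respect to $\hat m+\nu$, we see that $\hat m(A)\geq\nu(A)-9/10$ for every Borel set $A$. In particular, $\hat m$ and $\nu$ are not mutually singular.

	Apply Theorem \ref{thm:maharam} to $m$ in $W$. The sets $N_{b_i}$ cover $\hat m$-almost everything, so for some $i$ the restriction of $\hat m$ to $N_{b_i}$ is not singular to $\nu$. If $b_i$ were an atom, $N_{b_i}$ would be a single point, which is impossible because $\nu$ is nonatomic. So the algebra below $b_i$ is isomorphic in $W$ to $(\B_\kappa,m_\kappa)$, for some infinite cardinal $\kappa$ of $W$.

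	This isomorphism identifies $\Gen^{\B_\kappa}_W$ with $N_{b_i}$. Composing with the inverse of $G\mapsto G/I$ gives a continuous injection $\iota:\Gen^{\B_\kappa}_W\to X$ with $M[\iota(H)]=W[H]$. The resulting random measure $\lambda$ is not singular to $\nu$, and hence is not singular to $\mu$. Both $\lambda$ and $\mu$ are $E_0$-ergodic, so each gives every invariant Borel set measure $0$ or $1$. As they are not mutually singular, they agree on every such set.
\end{proof}

\section{Random grounds}\label{sec:grounds}

We can now characterize the forcings that end in random forcing. Triviality of a homomorphism defined on $F(\Delta,2)$ always refers to the product measure.

\begin{thm}\label{thm:main}
	For any partial order $\P$ in $M$, the following are equivalent.
	\begin{enumerate}
		\item $\P$ ends in random forcing.
		\item ${\equiv^\B_W}\leq_B{\equiv^\P_M}$ for some generic extension $W$ of $M$.
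		\item For every group $\Delta$ that is countably infinite in $M$, there is a nontrivial Borel homomorphism from $F(\Delta,2)$ to $\equiv^\P_M$.
		\item There is a nontrivial Borel homomorphism from $F(F_2,2)$ to $\equiv^\P_M$.
		\item $\equiv^\P_M$ has a strongly ergodic measure.
	\end{enumerate}
\end{thm}

The passage from (b) to (c) is the following result, which we apply over $W$.

\begin{thm}[Smythe {\cite[Theorem 4.3]{Smythe}}]\label{thm:smythe}
	Let $\Delta$ be a countably infinite group in a countable transitive model $W$. The points of $2^\Delta$ that are random over $W$ form an invariant conull Borel subset of the free part, on which $F(\Delta,2)$ is contained in $\equiv^\B_W$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	(a $\Rightarrow$ b) Suppose that $G\in X$ and $M[G]=W[r]$, where $M\subseteq W$ and $r$ is random over $W$. By Lemma \ref{lem:quotient}, $W=M[G_0]$ is a generic extension of $M$. Choose $\A$-names $\sigma_0,\sigma_1\in M$ with $\sigma_0^G=G_0$ and $\sigma_1^G=r$, and a $\B$-name $\tau\in W$ with $\tau^r=G$. The set of dense subsets of $\A$ lying in $M$ is an element of $W$. So some positive Borel set $K$, coded in $W$, forces that $\tau$ is an $M$-generic filter, that $\sigma_0^\tau=G_0$, and that $\sigma_1^\tau$ is the generic real.

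	It follows that $\tau^s\in X$ and $M[\tau^s]=W[s]$ for every $s\in K$ random over $W$. The map $s\mapsto\tau^s$ is Borel. By the zero--one law, the finite modifications of points of $K$ form a conull set coded in $W$. So each $s$ random over $W$ has a finite modification in $K$; let $s'$ be the first, in a fixed enumeration of the modifications. Then $s\mapsto\tau^{s'}$ is the desired reduction.

	(b $\Rightarrow$ c) Compose the inclusion given by Theorem \ref{thm:smythe} with the reduction, and extend by a constant off the random points. The resulting homomorphism is countable-to-one on a conull set, so it is nontrivial.

	(c $\Rightarrow$ d) This is immediate.

	(d $\Rightarrow$ e) By Theorem \ref{thm:shift}, the image of the product measure is $E_0$-ergodic. If it had an atom, the class of that atom would be conull, and the homomorphism would be trivial.

	(e $\Rightarrow$ a) By Theorem \ref{thm:classification}, some $M[G]$ is a $\B_\kappa$-generic extension of a model $W\supseteq M$, where $\kappa$ is infinite. In $W$, split $\kappa$ into a countably infinite set and its complement. The generic point of $2^\kappa$ splits accordingly as $(r,y)$, and $r$ is random over $W[y]$ by Fubini's theorem (see \cite{Kunen}). Thus $M[G]=W[y][r]$.
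\end{proof}

Theorem \ref{thm:classification} also describes every homomorphism from an $E_0$-ergodic relation into an equivalence of generics.

\begin{cor}\label{cor:homs}
	Let $F$ be a Borel equivalence relation with an $E_0$-ergodic measure, and let $f$ be a Borel homomorphism from $F$ to $\equiv^\P_M$. There is a single generic extension $W$ of $M$ such that either
	\begin{enumerate}
		\item $M[f(x)]=W$ for almost every $x$, or
		\item for some infinite cardinal $\kappa$ of $W$, $M[f(x)]$ is a $\B_\kappa$-generic extension of $W$ for almost every $x$.
	\end{enumerate}
	If $\P$ adds no random real over $M$, then {\rm(a)} holds.
\end{cor}

\begin{proof}
	The image measure is $E_0$-ergodic. If it has an atom, it concentrates on one class, and (a) holds. Otherwise it has the same invariant null sets as a random measure. The range of the corresponding map $\iota$ is Borel, since $\iota$ is countable-to-one. Its saturation is therefore an invariant conull Borel set, which gives (b). In case (b), $\P$ adds a real that is random over $W$, and hence over $M$.
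\end{proof}

The next corollary restricts which complexities can occur, whatever the model and the forcing.

\begin{cor}\label{cor:gap}
	Let $F$ be an essentially free countable Borel equivalence relation with a strongly ergodic measure. Then $F$ is not Borel bireducible with $\equiv^\P_M$ for any $M$ and $\P$.
\end{cor}

\begin{proof}
	Suppose that $F\leq_B{\equiv^\P_M}$. The image of the given measure is strongly ergodic for $\equiv^\P_M$. By Theorem \ref{thm:main}, ${\equiv^\B_W}\leq_B{\equiv^\P_M}$ for some $W$. Chen \cite[Corollary 1.2]{Chen} proved that $\equiv^\B_W$ is not essentially free, so ${\equiv^\P_M}\not\leq_BF$.
\end{proof}

\begin{example}
	Corollary \ref{cor:gap} applies to $F(\Delta,2)$ for every countable nonamenable group $\Delta$. In particular, it applies to $F(F_2,2)$, which is universal among treeable countable Borel equivalence relations \cite{JKL}. For this case, \cite[Theorem 4.7]{Smythe} can replace the appeal to \cite{Chen}. The corollary also applies to the orbit relation of any free, ergodic, probability-measure-preserving action of a countably infinite Kazhdan group, since such actions are $E_0$-ergodic (see \cite[Theorem 4.6]{Smythe}).
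\end{example}

In Theorem \ref{thm:main}, it is not enough that $\P$ add a random real. Let $\C=\omega^{<\omega}$ be Cohen forcing. Recall that a forcing is \emph{$\omega^\omega$-bounding} if each function in $\omega^\omega$ that it adds is bounded by one from the ground model. Random forcing has this property.

\begin{thm}\label{thm:cohen}
	If $\P$ is $\omega^\omega$-bounding in $M$, then $\P\times\C$ does not end in random forcing. In particular, $\equiv^{\C*\dot\B}_M$ has a strongly ergodic measure, while $\equiv^{\B*\dot\C}_M$ has none.
\end{thm}

\begin{proof}
	Let $M'$ be a $\P$-generic extension of $M$, and let $z$ be Cohen generic over $M'$. Suppose that $M'[z]=W[r]$, where $M\subseteq W$ and $r\in2^\omega$ is random over $W$. Choose $g\in W\cap\omega^\omega$ with $g(n)\geq z(n)$ for all $n$. Let $\dot g,\dot r\in M'$ be Cohen names for $g$ and $r$. Fix $\sigma_0\subseteq z$ forcing that $\dot r\in2^\omega$, that $\dot g\in\omega^\omega$, and that $\dot g$ bounds the generic real.

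	Work in $M'$, and consider $\sigma\supseteq\sigma_0$, of length $n$. Extensions of $\sigma$ force arbitrarily large values of $\dot g(n)$, and each can be extended further to decide $\dot r\restr n$. So there are $t_\sigma\in2^n$ and an infinite set $S_\sigma\subseteq\omega$ such that, for each $k\in S_\sigma$, some extension of $\sigma$ forces
	\[
		\dot g(n)=k\quad\text{and}\quad\dot r\restr n=t_\sigma.
	\]

	Since $\P$ is $\omega^\omega$-bounding, $M$ contains a partition of $\omega$ into finite intervals such that each $S_\sigma$ meets all but finitely many of them. In $M$, choose functions $h_n:\omega\to2^n$ that are constant on these intervals and take each value on infinitely many intervals. For $\sigma$ of length $n$, there is then some $k\in S_\sigma$ with $h_n(k)=t_\sigma$. Hence some extension of $\sigma$ forces $\dot r\restr n=h_n(\dot g(n))$.

	By genericity, $r\restr n=h_n(g(n))$ for infinitely many $n$. The reals with this property form a null set coded in $W$, contradicting the randomness of $r$. The last statement follows from Theorem \ref{thm:main}, since $\B*\dot\C$ is equivalent to $\B\times\C$.
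\end{proof}

\section{Further questions}\label{sec:questions}

By Corollary \ref{cor:homs}, a strongly ergodic measure can never witness non-hyperfiniteness for a forcing that adds no random reals. We do not know whether some other obstruction can occur.

\begin{ques}
	If $\P$ adds no random real, must $\equiv^\P_M$ be hyperfinite?
\end{ques}

The proof of Theorem \ref{thm:cohen} uses the bounding hypothesis only to find the functions $h_n$. Removing it amounts to a question purely about forcing.

\begin{ques}
	Can $\P\times\C$ end in random forcing? That is, can a generic extension of $M$ be a Cohen extension of one intermediate model and a random extension of another?
\end{ques}

Finally, an increasing union of hyperfinite relations has no strongly ergodic measure. By Theorem \ref{thm:main}, a counterexample to the following instance of the union problem, raised in \cite{DeBondt}, could not end in random forcing.

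\begin{ques}
	If $\equiv^\P_M$ is an increasing union of countably many hyperfinite Borel equivalence relations, must it be hyperfinite?
\end{ques}

\end{document}
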